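\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Chemotaxis models with signal-dependent sensitivity:\\
A short proof of the local pitchfork bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the first bifurcation from a positive constant solution of
the chemotaxis model
\begin{equation}\tag{CM}
\begin{dcases}
u_t=u_{xx}-\chi_0\Big(\frac{u^m}{(1+v)^\beta}v_x\Big)_x+au-bu^{1+\alpha}, & x\in(0,L),\\
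0=v_{xx}-\mu v+\nu u^\gamma, & x\in(0,L),
\end{dcases}
\end{equation}
under Neumann boundary conditions. Using a center manifold, Chen, Ruau, and Shen
found an explicit number $\beta_{n_0}$ such that, at a simple mode $n_0$, the
bifurcation is a stable super-critical pitchfork if $\beta_{n_0}>0$ and an
unstable sub-critical pitchfork if $\beta_{n_0}<0$.

We give a short proof of this theorem in the same generality, treating the
logistic and the minimal model together. Two observations do the work. First,
the linear dispersion relation holds exactly on the nonlinear branch once its
three coefficients are replaced by weighted averages. This gives $\beta_{n_0}$
from second-order expansions only. Second, one differential inequality gives
both stability and instability. Neither invariant manifolds nor perturbation of
eigenvalues is needed. We also recover the dependence of the bifurcation type on
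$\beta$ and $L$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about nonconstant stationary solutions of the parabolic--elliptic
system
\begin{equation}\label{E:main}
\begin{dcases}
u_t=u_{xx}-\chi_0\Big(\frac{u^m}{(1+v)^\beta}v_x\Big)_x+au-bu^{1+\alpha}, & x\in(0,L),\\
0=v_{xx}-\mu v+\nu u^\gamma, & x\in(0,L),\\
u_x=v_x=0, & x=0,L.
\end{dcases}
\end{equation}
We assume that $m,\alpha,\gamma,\mu,\nu,L>0$ and $\beta\ge0$, and that either
$a,b>0$ (the \textit{non-minimal model}) or $a=b=0$ (the \textit{minimal
model}). The system is of Keller--Segel type~\cite{KS}. A population of density
$u$ produces a signal $v$ and drifts along its gradient, with a sensitivity
$\chi_0(1+v)^{-\beta}$ that weakens as the signal grows when $\beta>0$.

Chen, Ruau, and Shen studied this model in three papers, on global
existence~\cite{CRS1}, stabilization~\cite{CRS2}, and bifurcation~\cite{CRS3}.
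The main theorem of the last one, \cite[Theorem~1.1]{CRS3}, describes the
solutions that appear when a constant solution loses stability as $\chi_0$
increases. Their direction and stability are governed by an explicit number
$\beta_{n_0}$, whose dependence on $\beta$ and $L$ is the subject
of~\cite[Theorem~1.2]{CRS3}.

There are two established routes to results of this kind. The one taken
in~\cite{CRS3}, and earlier by Kurt, Shen, and Xue~\cite{KSX} for a singular
sensitivity, expands the evolution to third order as an infinite system for the
cosine coefficients and reduces that system to a center manifold~\cite{Henry}.
The other was taken for related models by Wang, Yan, and Gai~\cite{WYG} and by
Jin, Wang, and Zhang~\cite{JWZ}. It obtains a branch from the theorem of Crandall
and Rabinowitz~\cite{CR71} and finds its direction from the third-order terms of
the stationary system; general formulas are in~\cite{Shi,Kielhofer}. Stability
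then comes from the perturbation theory of a simple eigenvalue and the principle
of exchange of stability~\cite{CR73}, together with control of the rest of the
spectrum.

We give a shorter proof of both theorems. From the second route we keep only its
elementary beginning, one use of the implicit function theorem. The third-order
expansion of the system is replaced by an exact identity, and the reduction or
perturbation theory is replaced by an energy estimate. No result
of~\cite{CRS1,CRS2,CRS3} is used. The further results of~\cite{CRS3}, on global
continuation, spikes, and numerics, are not considered here.

\subsection{A short review of the linear theory}

Fix a positive constant solution $(u^*,v^*)$ of~\eqref{E:main}, so that
$b(u^*)^\alpha=a$ and $\mu v^*=\nu(u^*)^\gamma$. Let
\[
\lambda_n=\frac{n^2\pi^2}{L^2},\qquad \phi_n=\cos\frac{n\pi x}{L},\qquad
K=\frac{\nu\gamma(u^*)^{m+\gamma-1}}{(1+v^*)^\beta}.
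\]
Perturbations of $u$ are taken in the space $Y$, which is $L^2(0,L)$ in the
non-minimal model and the mean-zero subspace of $L^2(0,L)$ in the minimal model.
After $v$ is eliminated, the linearization of~\eqref{E:main} at a stationary
solution is an equation $h_t=\LL h$ in $Y$. We call the solution \textit{linearly
exponentially stable} if $\|e^{t\LL}\|$ decays exponentially, which puts the
spectrum of $\LL$ strictly in the left half-plane, and \textit{linearly unstable}
if $\LL$ has an eigenvalue with positive real part.

At $(u^*,v^*)$, substitution shows that $\LL\phi_n=\sigma_n(\chi_0)\phi_n$, where
\[
\sigma_n(\chi_0)=-\lambda_n-a\alpha+\chi_0K\frac{\lambda_n}{\mu+\lambda_n}.
\]
For $n\ge1$, this increasing function of $\chi_0$ vanishes at
$\chi_n=(\lambda_n+a\alpha)(\mu+\lambda_n)/(K\lambda_n)$, and
\begin{equation}\label{E:factor}
K(\chi_n-\chi_k)=(\lambda_n-\lambda_k)\Big(1-\frac{a\alpha\mu}{\lambda_n\lambda_k}\Big),
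\qquad n,k\ge1.
\end{equation}
Let $\chi^*=\min_{n\ge1}\chi_n$. If only one index $n_0$ attains the minimum, it
is called the \textit{unique bifurcation mode}, and we write
\[
\lambda=\lambda_{n_0},\qquad \phi=\phi_{n_0},\qquad
\alpha_{n_0}=\frac{K\lambda}{\mu+\lambda}.
\]
In this case $4\lambda^2>a\alpha\mu$, by~\eqref{E:factor} with $k=n_0$ and
$n=2n_0$.

\subsection{Main results and remarks}

We first define $\beta_{n_0}$. Put
\[
\eta=\frac{\nu\gamma(u^*)^\gamma}{(1+v^*)(\mu+\lambda)},\qquad
\ell=m-\beta\eta,\qquad
T=\frac{4(\lambda+a\alpha)\ell+(4\lambda+a\alpha)(\gamma-1)-a\alpha(1+\alpha)}
{12(4\lambda^2-a\alpha\mu)},
\]
and
\begin{equation}\label{E:WZ}
\begin{aligned}
W_0&=\begin{cases}-\frac{1+\alpha}{4}, & a,b>0,\\ 0, & a=b=0,\end{cases}
&\qquad Z_0&=\frac{\mu+\lambda}{\mu}\Big(W_0+\frac{\gamma-1}{4}\Big),\\
W_2&=(\mu+4\lambda)T-\frac{\gamma-1}{4}, & Z_2&=(\mu+\lambda)T.
\end{aligned}
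\end{equation}
The source, the signal production, and the mobility contribute one number each:
\begin{equation}\label{E:d}
\begin{aligned}
d_f&=(1+\alpha)\Big(W_0+\frac{W_2}{2}+\frac{\alpha-1}{8}\Big),\qquad
d_g=(\gamma-1)\Big(W_0+\frac{W_2}{2}+\frac{\gamma-2}{8}\Big),\\
d_M&=m\Big(W_0-\frac{W_2}{2}\Big)-\beta\eta\Big(Z_0-\frac{Z_2}{2}\Big)
+\ell Z_2+\frac{\ell^2-m+\beta\eta^2}{8}.
\end{aligned}
\end{equation}
Finally, let
\begin{equation}\label{E:beta}
\beta_{n_0}=\frac{a\alpha\,d_f-(\lambda+a\alpha)(d_g+d_M)}{(u^*)^2}.
\end{equation}
This is the coefficient of~\cite{CRS3}; Remark~\ref{R:dictionary} matches the two
formulas term by term. The following theorem is~\cite[Theorem~1.1]{CRS3}, with
local uniqueness made explicit.

\begin{theorem}[Local pitchfork bifurcation]\label{T:pitchfork}
Suppose that $n_0$ is the unique bifurcation mode and that $\beta_{n_0}\ne0$. Put
$I_\varepsilon=[\chi^*,\chi^*+\varepsilon)$ if $\beta_{n_0}>0$ (the
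super-critical case) and $I_\varepsilon=(\chi^*-\varepsilon,\chi^*]$ if
$\beta_{n_0}<0$ (the sub-critical case). For small $\varepsilon>0$, we have the
following.
\begin{itemize}
\item[(1)] System~\eqref{E:main} has positive stationary solutions
$(u^\pm,v^\pm)=\Gamma^\pm_{n_0}(\chi_0)$, $\chi_0\in I_\varepsilon$, which depend
continuously on $\chi_0$ in $C^2([0,L])\times C^2([0,L])$ and satisfy, in this
space,
\begin{align*}
u^\pm&=u^*\pm\sqrt{\frac{\alpha_{n_0}}{\beta_{n_0}}(\chi_0-\chi^*)}\;\phi
+\OO(|\chi_0-\chi^*|),\\
v^\pm&=v^*\pm\frac{\nu\gamma(u^*)^{\gamma-1}}{\mu+\lambda}
\sqrt{\frac{\alpha_{n_0}}{\beta_{n_0}}(\chi_0-\chi^*)}\;\phi+\OO(|\chi_0-\chi^*|).
\end{align*}
They equal $(u^*,v^*)$ at $\chi_0=\chi^*$, and are distinct and nonconstant
otherwise. In the minimal model, $u^\pm$ have mean $u^*$.

\item[(2)] Every stationary solution with $u-u^*\in Y\setminus\{0\}$ and
$(\chi_0,u)$ close enough to $(\chi^*,u^*)$ in $\RR\times H^2(0,L)$ lies on one of
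these two curves.

\item[(3)] For $\chi_0\in I_\varepsilon\setminus\{\chi^*\}$, both solutions are
linearly exponentially stable if $\beta_{n_0}>0$ and linearly unstable if
$\beta_{n_0}<0$. In the minimal model, this refers to perturbations that preserve
the mean.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] The direction of the bifurcation is read off from the identity
\begin{equation}\label{E:intro-identity}
\chi_0\Big[\frac{u^m}{(1+v)^\beta}\Big]_v\,\big[\nu\gamma u^{\gamma-1}\big]_u\,
\frac{\lambda}{\mu+\lambda}=\lambda+\big[b(1+\alpha)u^\alpha-a\big]_u,
\end{equation}
in which $[\,\cdot\,]_\zeta$ is the average with weight $\zeta_x\phi_x$. This is
the equation $\sigma_{n_0}(\chi_0)=0$ with each coefficient averaged, and it holds
exactly on the branch. The numbers $d_M$, $d_g$, $d_f$ are the leading
corrections to the three normalized averages, which explains the form
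of~\eqref{E:beta}.

\item[(2)] Several ingredients are classical. Step~1 below is the argument
of~\cite{CR71}. Testing against $\phi$ is the usual solvability condition, and
the amplitudes~\eqref{E:WZ} occur, in another normalization, in~\cite{CRS3}. The
use of the tangent to the branch as an approximate eigenfunction comes
from~\cite{CR73}, and the use of an indefinite function to prove instability goes
back to Lyapunov and Chetaev~\cite{Chetaev}. The simplification lies in the
product form~\eqref{E:intro-identity} of the solvability condition and in the
estimate~\eqref{E:energy}.
\end{itemize}
\end{remark}

Formula~\eqref{E:beta} also gives~\cite[Theorem~1.2]{CRS3} with almost no
computation. Let $L_0=0$. In the non-minimal model, let
$L_k=\pi\sqrt{k(k+1)}\,(a\alpha\mu)^{-1/4}$ for $k\ge1$. In the minimal model,
only $k=1$ occurs, and $L_1=\infty$. A length is \textit{admissible} if it
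belongs to some interval $(L_{k-1},L_k)$.

\begin{theorem}[Dependence on $\beta$ and $L$]\label{T:effects}
\leavevmode
\begin{itemize}
\item[(1)] Suppose that $n_0$ is the unique bifurcation mode, and let only
$\beta$ vary. Then $\beta_{n_0}=A\beta^2+B\beta+C$ with constants $A,B,C$, where
\begin{equation}\label{E:A}
A=-\frac{(\lambda+a\alpha)\eta^2}{(u^*)^2}
\Big(\frac18+\frac{(\lambda+a\alpha)(\mu+\lambda)}{6(4\lambda^2-a\alpha\mu)}\Big)<0.
\end{equation}
Thus, on $[0,\infty)$, the function $\beta\mapsto\beta_{n_0}$ is either
{\rm(i)} positive on $[0,\beta_+)$ and negative on $(\beta_+,\infty)$ for some
$\beta_+>0$; {\rm(ii)} positive on $(\beta_-,\beta_+)$ and negative outside
$[\beta_-,\beta_+]$ for some $0\le\beta_-<\beta_+$; {\rm(iii)} negative except for
one zero; or {\rm(iv)} negative everywhere.

\item[(2)] Let only $L$ vary. For $L\in(L_{k-1},L_k)$, the unique bifurcation mode
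is $n_0=k$, and in the non-minimal model
\begin{equation}\label{E:range}
\frac{k}{k+1}\sqrt{a\alpha\mu}<\lambda<\frac{k}{k-1}\sqrt{a\alpha\mu},
\end{equation}
with no upper bound for $k=1$. We have $\beta_{n_0}=P(\lambda)/Q(\lambda)$ for a
polynomial $P$ independent of $L$, where
\[
\begin{aligned}
Q(\lambda)&=12K^2(\mu+\lambda)^2(4\lambda^2-a\alpha\mu)>0, &\quad \deg P&\le5,
&\quad&\text{if } a,b>0,\\
Q(\lambda)&=24(u^*)^2(\mu+\lambda)^2>0, & \deg P&\le3, &&\text{if } a=b=0.
\end{aligned}
\]
For some constants $c$ and $\beta_\infty$, we have $\beta_{n_0}=c\pi^2/L^2+\OO(1)$
as $L\to0+$, and $\beta_{n_0}\to\beta_\infty$ as $L\to\infty$ through admissible
lengths.

Consequently, if $P\not\equiv0$, the bifurcation changes type at most five times
on each interval $(L_{k-1},L_k)$, and at most three times in the minimal model.
For small $L$ it is super-critical if $c>0$ and sub-critical if $c<0$. The sign of
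$\beta_\infty$ plays the same role for large admissible $L$.
\end{itemize}
\end{theorem}

Section~\ref{S:pitchfork} contains the proof of Theorem~\ref{T:pitchfork}, and
Section~\ref{S:effects} that of Theorem~\ref{T:effects}.

\section{Bifurcation from the constant solution and proof of
Theorem~\ref{T:pitchfork}}\label{S:pitchfork}

In this section, the two models are handled by the same argument. We use the
inner product $\ip{h}{k}=\frac2L\int_0^Lhk\,dx$ and its norm $\|\cdot\|$, so that
$\|\phi\|=1$. For a function $h$, we denote its mean by $h_0$ and its coefficient
$\ip{h}{\phi_{2n_0}}$ by $h_2$. All the trigonometry that we need is
\begin{equation}\label{E:trig}
\phi^2=\tfrac12(1+\phi_{2n_0}),\quad
\phi_x^2=\tfrac\lambda2(1-\phi_{2n_0}),\quad
\phi\phi_x=\tfrac14(\phi_{2n_0})_x,\quad
\ip{h_x}{(\phi_n)_x}=\lambda_n\ip{h}{\phi_n}.
\end{equation}
For $H\in C([0,L])$ and $\zeta\in C^1([0,L])$ with $\ip{\zeta}{\phi}\ne0$, define
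the weighted average
\[
[H]_\zeta=\frac{\ip{H\zeta_x}{\phi_x}}{\ip{\zeta_x}{\phi_x}}
=\frac{\ip{H\zeta_x}{\phi_x}}{\lambda\ip{\zeta}{\phi}}.
\]

\begin{lemma}\label{L:average}
Suppose that, as $s\to0$, $H=1+sj\phi+s^2\hat H+\OO(s^3)$ in $C([0,L])$ with
$j\in\RR$, and $\zeta=s\phi+s^2\hat\zeta+\OO(s^3)$ in $C^1([0,L])$. Then
\[
[H]_\zeta=1+s^2\big(\hat H_0-\tfrac12\hat H_2+j\hat\zeta_2\big)+\OO(s^3).
\]
\end{lemma}

\begin{proof}
By~\eqref{E:trig}, $\ip{\zeta_x}{\phi\phi_x}=\lambda\zeta_2=\lambda
s^2\hat\zeta_2+\OO(s^3)$, and so
\[
\ip{(H-1)\zeta_x}{\phi_x}
=sj\ip{\zeta_x}{\phi\phi_x}+s^3\ip{\hat H}{\phi_x^2}+\OO(s^4)
=\lambda s^3\big(j\hat\zeta_2+\hat H_0-\tfrac12\hat H_2\big)+\OO(s^4).
\]
Divide by $\ip{\zeta_x}{\phi_x}=\lambda s+\OO(s^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pitchfork}]
Set
\[
u=u^*(1+w),\qquad 1+v=(1+v^*)(1+\eta z),\qquad \tau=\alpha_{n_0}\chi_0/\lambda.
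\]
The threshold $\chi^*$ corresponds to $\tau^*=1+a\alpha/\lambda$,
and~\eqref{E:main} becomes
\begin{equation}\label{E:scaled}
w_t=w_{xx}-\tau(Mz_x)_x-a\alpha f(w),\qquad
-z_{xx}+\mu z=(\mu+\lambda)g(w),
\end{equation}
with Neumann conditions, where
\[
M=\frac{(1+w)^m}{(1+\eta z)^\beta},\qquad
f(w)=\frac{(1+w)^{1+\alpha}-(1+w)}{\alpha},\qquad
g(w)=\frac{(1+w)^\gamma-1}{\gamma}.
\]
The argument has four steps.

\smallskip
\noindent\textbf{Step 1.} We construct a smooth curve of stationary solutions.

Let $X=\{w\in H^2(0,L)\cap Y: w_x(0)=w_x(L)=0\}$, and let $X_\perp$ and $Y_\perp$
be the subspaces of $X$ and $Y$ orthogonal to $\phi$. Solve the second equation
in~\eqref{E:scaled} for $z$, and denote the right side of the first by
$F(\tau,w)$. Since $H^1(0,L)$ is a Banach algebra and $f,g,M$ are convergent power
series near $0$, the map $w\mapsto z$ is smooth from a small ball of $H^1$ into
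$H^2$, and
\begin{equation}\label{E:smooth}
(\tau,w)\mapsto F(\tau,w)-w_{xx}\quad\text{is smooth from $\RR\times(H^1\cap Y)$
into $Y$ near $(\tau^*,0)$}.
\end{equation}
In the minimal model, the values have mean zero because $z_x(0)=z_x(L)=0$.

We have $F(\tau,0)=0$ and $D_wF(\tau,0)\phi_n=\sigma_n(\chi_0)\phi_n$, with
$\sigma_{n_0}(\chi_0)=\lambda(\tau-\tau^*)$. The numbers $\sigma_n(\chi^*)$ with
$\phi_n\in Y_\perp$ are negative, and $\sigma_n(\chi^*)/\lambda_n\to-1$. Hence they
are at most $-\delta(1+\lambda_n)$ for some $\delta>0$. Therefore
$\LL_0=D_wF(\tau^*,0)$ is an isomorphism from $X_\perp$ onto $Y_\perp$, and
\begin{equation}\label{E:coercive}
\ip{\LL_0r}{r}\le-\delta\big(\|r\|^2+\|r_x\|^2\big)=-\delta\|r\|_{H^1}^2
\qquad\text{for } r\in X_\perp.
\end{equation}

For $r\in X_\perp$, consider
\[
G(s,\tau,r)=\frac{F(\tau,s(\phi+r))}{s}
=\int_0^1D_wF\big(\tau,\theta s(\phi+r)\big)(\phi+r)\,d\theta.
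\]
The integral is smooth also at $s=0$. It vanishes at $(0,\tau^*,0)$, where its
derivative in $(\tau,r)$ is the isomorphism
$(\hat\tau,\hat r)\mapsto\lambda\hat\tau\phi+\LL_0\hat r$ from $\RR\times X_\perp$
onto $Y$. By the implicit function theorem, the nearby zeros of $G$ form a smooth
curve $(s,\tau(s),r(s))$. This gives stationary solutions $w(s)=s(\phi+r(s))$ and
$z(s)$ of~\eqref{E:scaled}, which are smooth in $s$ with values in
$H^2\subset C^1$. Solving~\eqref{E:scaled} for $z_{xx}$ and then for $w_{xx}$ shows
that they are smooth with values in $C^2([0,L])$. In that space,
\begin{equation}\label{E:branch}
w=s\phi+s^2W+\OO(s^3),\qquad z=s\phi+s^2Z+\OO(s^3),\qquad \ip{w}{\phi}=s,
\end{equation}
for some functions $W$ and $Z$ satisfying the Neumann conditions.

There are no other zeros of $F$ with $w\ne0$ near $(\tau^*,0)$ in $\RR\times X$.
Indeed, write such a zero as $w=s\phi+\rho$ with $\rho\in X_\perp$. Then
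$\LL_0\rho=\LL_0w-F(\tau,w)=o(\|w\|_{H^2})$ as $(\tau,w)\to(\tau^*,0)$. Hence
$s\neq0$ and $\|\rho\|_{H^2}=o(|s|)$, so $(s,\tau,\rho/s)$ is a zero of $G$ near
$(0,\tau^*,0)$.

\smallskip
\noindent\textbf{Step 2.} We check that the coefficients $W_0,W_2,Z_0,Z_2$ of $W$
and $Z$ are the numbers in~\eqref{E:WZ}.

Since $M=1+s\ell\phi+\OO(s^2)$, the terms of order $s^2$ in~\eqref{E:scaled} are
\begin{align*}
W_{xx}-\tau^*(Z_x+\ell\phi\phi_x)_x-\tau'(0)\phi_{xx}
&=a\alpha\big(W+\tfrac{1+\alpha}{2}\phi^2\big),\\
-Z_{xx}+\mu Z&=(\mu+\lambda)\big(W+\tfrac{\gamma-1}{2}\phi^2\big).
\end{align*}
Taking means gives $W_0$ and $Z_0$; in the minimal model, $W_0=0$ because
$W\in Y$. Testing against $\phi_{2n_0}$ gives
\[
-4\lambda W_2+(\lambda+a\alpha)(4Z_2+\ell)=a\alpha\big(W_2+\tfrac{1+\alpha}{4}\big),
\qquad
(\mu+4\lambda)Z_2=(\mu+\lambda)\big(W_2+\tfrac{\gamma-1}{4}\big).
\]
The second equation says that $W_2$ and $Z_2$ have the form~\eqref{E:WZ} for some
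number $T$. The first then gives the stated value of $T$, because
\[
(4\lambda+a\alpha)(\mu+4\lambda)-4(\lambda+a\alpha)(\mu+\lambda)
=3(4\lambda^2-a\alpha\mu)>0.
\]

\smallskip
\noindent\textbf{Step 3.} We find the direction of the curve and prove (1) and (2).

Let $s\ne0$ be small. By~\eqref{E:trig} and the chain rule,
\[
\ip{f(w)}{\phi}=\lambda^{-1}\ip{f'(w)w_x}{\phi_x}=s\,[f'(w)]_w,
\]
and likewise for $g$. Testing the two stationary equations~\eqref{E:scaled} against
$\phi$ therefore gives
\[
\lambda\tau[M]_z\ip{z}{\phi}=\lambda s+a\alpha s\,[f'(w)]_w,\qquad
\ip{z}{\phi}=s\,[g'(w)]_w.
\]
We arrive at the exact identity
\begin{equation}\label{E:dispersion}
\lambda\tau=\frac{\lambda+a\alpha\,[f'(w)]_w}{[M]_z\,[g'(w)]_w},
\end{equation}
which is~\eqref{E:intro-identity} in the new variables.

The three averages are instances of one formula. By~\eqref{E:branch}, the function
$H=(1+w)^p(1+\eta z)^{-q}$ has the expansion in Lemma~\ref{L:average} with
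$j=p-q\eta$ and $\hat H=pW-q\eta Z+\frac12(j^2-p+q\eta^2)\phi^2$. So the
coefficient of $s^2$ in $[H]_\zeta$ is
\[
p\Big(W_0-\frac{W_2}{2}\Big)-q\eta\Big(Z_0-\frac{Z_2}{2}\Big)+j\hat\zeta_2
+\frac{j^2-p+q\eta^2}{8}.
\]
Take $(p,q,\zeta)=(m,\beta,z)$, $(\gamma-1,0,w)$, and $(\alpha,0,w)$, and note that
$f'(w)=1+\frac{1+\alpha}{\alpha}\big((1+w)^\alpha-1\big)$. With errors $\OO(s^3)$,
we get
\[
[M]_z=1+d_Ms^2,\qquad [g'(w)]_w=1+d_gs^2,\qquad [f'(w)]_w=1+d_fs^2.
\]
Now~\eqref{E:dispersion} and~\eqref{E:beta} yield
\begin{equation}\label{E:direction}
\alpha_{n_0}(\chi_0-\chi^*)=\lambda(\tau(s)-\tau^*)=\kappa s^2+\OO(s^3),
\qquad\text{where } \kappa=(u^*)^2\beta_{n_0}\ne0.
\end{equation}

As $\tau$ is smooth, this means that
$\frac{\alpha_{n_0}}{\beta_{n_0}}(\chi_0-\chi^*)=\xi(s)^2$ for a smooth function
$\xi(s)=u^*s+\OO(s^2)$, which is invertible near $0$. Define
$\Gamma^\pm_{n_0}(\chi_0)$ as the solution with
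$\xi(s)=\pm\big(\frac{\alpha_{n_0}}{\beta_{n_0}}(\chi_0-\chi^*)\big)^{1/2}$. The
expansions in (1) follow from~\eqref{E:branch}. For $\chi_0\ne\chi^*$, the two
solutions are distinct and nonconstant because $\pm\ip{u^\pm}{\phi}>0$. Part (2)
follows from the end of Step~1.

\smallskip
\noindent\textbf{Step 4.} We prove (3) by an energy estimate.

Let $\LL_s=D_wF(\tau(s),w(s))$, with domain $X$. By~\eqref{E:smooth}, $\LL_s$
differs from the Neumann Laplacian by a bounded operator from $H^1\cap Y$ into $Y$,
and
\begin{equation}\label{E:close}
\|(\LL_s-\LL_0)r\|\le C_1|s|\,\|r\|_{H^1}\qquad\text{for } r\in X.
\end{equation}
Here and below, the constants do not depend on $s$. As a lower-order perturbation
of the Neumann Laplacian, $\LL_s$ generates an analytic semigroup on $Y$
\cite[Theorem~III.2.10]{EN} and has compact resolvent.

Let $\psi=\partial_sw\in X$ be the tangent to the curve, so that
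$\psi=\phi+\OO(s)$ and $\ip{\psi}{\phi}=1$. We have $(Mz_x)_x=-\lambda
s\phi+\OO(s^2)$, and $\lambda\tau'(s)=2\kappa s+\OO(s^2)$ by~\eqref{E:direction}
and smoothness. Differentiating $F(\tau(s),w(s))=0$ thus gives
\begin{equation}\label{E:tangent}
\LL_s\psi=\tau'(s)(Mz_x)_x=-2\kappa s^2\psi+\OO(s^3)\qquad\text{in } Y.
\end{equation}

Fix a small $s\ne0$, and let $h_t=\LL_sh$ with $h(0)\in X$. Write
\[
h=y\psi+sr,\qquad y=\ip{h}{\phi},\qquad r\in X_\perp,
\]
and put $N=\big(s^2y^2+\|r\|_{H^1}^2\big)^{1/2}$. By~\eqref{E:close}
and~\eqref{E:tangent},
\[
(y'+2\kappa s^2y)\psi+s(r_t-\LL_0r)
=y(\LL_s\psi+2\kappa s^2\psi)+s(\LL_s-\LL_0)r=\OO(s^2N)\qquad\text{in } Y.
\]
Since $r_t-\LL_0r\in Y_\perp$, testing against $\phi$ gives the first of the
following equations, and subtraction then gives the second:
\[
y'=-2\kappa s^2y+\OO(s^2N),\qquad r_t=\LL_0r+\OO(|s|N).
\]
Let $E=\kappa y^2+\|r\|^2$. By~\eqref{E:coercive}, for $|s|$ small,
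\begin{equation}\label{E:energy}
E'\le-4\kappa^2s^2y^2-2\delta\|r\|_{H^1}^2+C_2|s|N^2\le-c_1N^2\le-c_2s^2|E|,
\end{equation}
with constants $c_1,c_2>0$. This holds for either sign of $\kappa$.

If $\kappa>0$, then $E^{1/2}$ is an equivalent norm on $Y$, and
$E(t)\le e^{-c_2s^2t}E(0)$. As $X$ is dense in $Y$, this is linear exponential
stability. The decay holds in $H^2$ as well for $t\ge1$, since $e^{\LL_s}$ is
bounded from $Y$ into $X$.

If $\kappa<0$, take $h(0)=\psi$. Then $E(0)=\kappa$, and $E$ stays negative
by~\eqref{E:energy}. Hence
\[
|\kappa|\,\|h(t)\|^2\ge|\kappa|\,y(t)^2\ge-E(t)\ge|\kappa|\,e^{c_2s^2t}.
\]
The exponential growth bound of an analytic semigroup is the supremum of the real
parts of the spectrum of its generator~\cite[Corollary~IV.3.12]{EN}. The spectrum
of $\LL_s$ consists of eigenvalues, so one of them has positive real part.
\end{proof}

\begin{remark}\label{R:dictionary}
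We compare~\eqref{E:beta} with the formula of~\cite[Section~2]{CRS3}; the proofs do
not depend on this comparison. In the notation of that paper, with its letters
$F,G,H,Q,R,S$ set in sans serif, its coefficient is
\[
(1+\alpha)\alpha b(u^*)^{\alpha-2}
\Big(u^*a_{0,1}+\frac{u^*a_{2n_0,1}}{2}+\frac{\alpha-1}{8}\Big)
-\chi^*\lambda B_0\mathsf H
-\chi^*\lambda\Big((B_u+B_v\mathsf F)\mathsf G
+\mathsf F\big(\mathsf R-\tfrac12\mathsf S\big)\Big).
\]
The definitions given there translate into
\begin{gather*}
\chi^*\lambda B_0\mathsf F=\lambda+a\alpha,\quad u^*B_u=mB_0,\quad
u^*B_v\mathsf F=-\beta\eta B_0,\quad
2(u^*)^2\mathsf Q=(\ell^2-m+\beta\eta^2)B_0,\\
u^*a_{0,1}=W_0,\quad u^*a_{2n_0,1}=W_2,\quad
u^*\big(C_0^{(1)}a_{0,1}+C_0^{(2)}\big)=\mathsf FZ_0,\quad u^*\mathsf G=\mathsf FZ_2,\\
(u^*)^2\mathsf H=\mathsf Fd_g,\qquad
(u^*)^2\big(\mathsf R-\tfrac12\mathsf S\big)=B_0(d_M-\ell Z_2).
\end{gather*}
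After multiplication by $(u^*)^2$, the three terms are therefore $a\alpha d_f$,
$-(\lambda+a\alpha)d_g$, and $-(\lambda+a\alpha)d_M$, in both models.
\end{remark}

\section{Dependence on \texorpdfstring{$\beta$ and $L$}{beta and L} and proof of
Theorem~\ref{T:effects}}\label{S:effects}

In this section, we read Theorem~\ref{T:effects} off the
formulas~\eqref{E:WZ}--\eqref{E:beta}.

\subsection{Dependence on \texorpdfstring{$\beta$}{beta} and proof of
Theorem~\ref{T:effects}(1)}

\begin{proof}[Proof of Theorem~\ref{T:effects}(1)]
The quantities $n_0,\lambda,\eta,W_0,Z_0$ do not depend on $\beta$, while
$\ell,T,W_2,Z_2$ are affine in $\beta$. The only terms in~\eqref{E:d} that are not
affine are $(m-\frac12\beta\eta)Z_2$ and $\ell^2/8$, both in $d_M$. Their
coefficients of $\beta^2$ are
\[
-\frac\eta2\,\partial_\beta Z_2
=\frac{\eta^2(\lambda+a\alpha)(\mu+\lambda)}{6(4\lambda^2-a\alpha\mu)}
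\qquad\text{and}\qquad \frac{\eta^2}{8},
\]
which proves~\eqref{E:A}. Case (i) occurs if $C>0$. Otherwise (ii), (iii), or (iv)
occurs according as the maximum of the quadratic on $[0,\infty)$ is positive, zero,
or negative.
\end{proof}

\subsection{Dependence on \texorpdfstring{$L$}{L} and proof of
Theorem~\ref{T:effects}(2)}

\begin{proof}[Proof of Theorem~\ref{T:effects}(2)]
The condition $L\in(L_{k-1},L_k)$ says that $\lambda_k\lambda_{k+1}>a\alpha\mu$
and, if $k\ge2$, that $\lambda_{k-1}\lambda_k<a\alpha\mu$. This
gives~\eqref{E:range}, and by~\eqref{E:factor} it gives $\chi_n>\chi_k$ for all
$n\ne k$.

Regard all quantities as rational functions of $\lambda$. The product $\eta Z_0$ is
constant. The functions $\eta$ and $\ell$ are bounded at infinity, with denominator
$\mu+\lambda$. Since $T=\OO(1/\lambda)$, the functions $W_2$ and $Z_2$ are bounded
at infinity, with denominator $(\mu+\lambda)(4\lambda^2-a\alpha\mu)$. Hence
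$d_f,d_g,d_M$ are bounded at infinity, with common denominator
$(\mu+\lambda)^2(4\lambda^2-a\alpha\mu)$, and $\beta_{n_0}=\OO(\lambda)$. In the
non-minimal model, $P=Q\beta_{n_0}$ is therefore a polynomial of degree at most
five. In the minimal model, $T=(\ell+\gamma-1)/(12\lambda)$, so the common
denominator is $\lambda(\mu+\lambda)^2$. The factor $\lambda$ cancels
in~\eqref{E:beta}, and $P=Q\beta_{n_0}$ is a polynomial of degree at most three.

A rational function that is $\OO(\lambda)$ at infinity has the form
$c\lambda+\OO(1)$, and $\lambda=\pi^2/L^2$ for small $L$. As $L\to\infty$ through
admissible lengths, $\lambda\to\sqrt{a\alpha\mu}$ in both models, and $Q$ is
positive at this point; this gives $\beta_\infty$. The remaining assertions follow
because $\beta_{n_0}$ has the sign of $P(\lambda)$ and $\lambda$ is strictly
monotone in $L$ on $(L_{k-1},L_k)$.
\end{proof}

\begin{example}
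Let $a=b=\mu=\nu=m=\alpha=\gamma=1$, so that $\lambda\to1$ as $L\to\infty$. At
$\lambda=1$ we have $\eta=\frac14$, $T=\frac{3-\beta}{18}$, and
$(W_0,Z_0,W_2,Z_2)=(-\frac12,-1,5T,2T)$. Then~\eqref{E:beta} gives
\[
\beta_\infty=1-\frac{41}{64}\beta-\frac{25}{576}\beta^2,
\]
in agreement with~\cite[Example~3.1]{CRS3}.
\end{example}

\end{document}
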